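\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\io}{\int_\Omega}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\dn}{\partial_{\bn}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of separation from singularities for a viscous
fourth order degenerate parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 A viscous equation of thin film type, with mobility $u^s$ and singular
 nonlinearity $-u^{-\kappa}$, is considered in dimension $d\in\{2,3\}$.
 By a theorem of Schimperna and Zelik, all weak solutions are uniformly
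 separated from $0$ after any positive time, provided that $\kappa$ is
 large enough. A short proof of this theorem is given, in which the Moser
 iterations are replaced by one level set estimate and a comparison with
 an explicit function of time. The argument is the same in both dimensions
 and yields $u\ge c\min\{t,1\}^{1/(\kappa+1)}$. For $d=3$, the condition
 $\kappa>2s+3$ is also relaxed to $\kappa>3s/2+1$.
\end{abstract}

\vspace{2mm}

\noindent{\bf AMS (MOS) subject classification:} 35K35, 35K65, 35B09, 35B51.


\section{Introduction}
\label{sec:intro}

We are concerned with the positivity of solutions to the problem
\begin{alignat}{2}
 \label{eq1}
  & u_t=\dive(b(u)\nabla w) && \quad\text{in }\Omega\times(0,T),\\
 \label{eq2}
  & w=\delta u_t-\Delta u+f(u)+\gamma(u)-g && \quad\text{in }\Omega\times(0,T),\\
 \label{bc}
  & \dn u=b(u)\nabla w\cdot\bn=0 && \quad\text{on }\partial\Omega\times(0,T),\\
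 \label{ic}
  & u(0)=u_0 && \quad\text{in }\Omega.
\end{alignat}
Here $\Omega\subset\RR^d$, $d\in\{2,3\}$, is a smooth bounded domain and
$\delta>0$ is a viscosity coefficient. The mobility $b(u)=u^s$ may vanish
at $u=0$, where $f(u)=-u^{-\kappa}$ blows up. The terms $\gamma$ and $g$
are bounded.

Equations of this kind, with $\delta=0$, govern the height of a liquid film
repelled by its substrate (see \cite{BGW}). They are also close relatives of
the Cahn-Hilliard equation with degenerate mobility \cite{EG}, in which $w$
is the chemical potential. A positive lower bound for $u$ is of interest
because it removes both the degeneracy of \eqref{eq1} and the singularity
of \eqref{eq2}.

Schimperna and Zelik \cite{SZ} constructed weak solutions to
\eqref{eq1}-\eqref{ic} and studied their attractors. The result they single
out as their main one, \cite[Thm.~6.1]{SZ}, states that if
\begin{equation}\label{hpSZ}
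  \kappa>2s+3\ \text{ for }d=3,\qquad \kappa>s+1\ge2\ \text{ for }d=2,
\end{equation}
then {\sl every}\/ weak solution has the separation property
\begin{equation}\label{sepSZ}
  \|u^{-1}(t)\|_{L^\infty(\Omega)}\le Q(\mathbb{E}_0,\epsilon^{-1})
  \quad\text{for all $\epsilon>0$ and a.e.~}t\ge\epsilon.
\end{equation}
Here the mass is fixed, $\mathbb{E}_0$ is the initial energy, and $Q$ is
monotone in each argument. Their proof first establishes the energy equality,
through a sixth order regularization of a degenerate elliptic problem. A finite
bootstrap then raises the summability of $u^{-1}$ until an infinite Moser
iteration, on shrinking time intervals, can start. The exponents of both
schemes are computed separately for $d=2$ and $d=3$. We know of no other proof
of \eqref{sepSZ}. A related recent result is found in \cite{CGGGR}, where
separation is obtained by De Giorgi iteration for a different relaxation of
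the Cahn-Hilliard equation, with nondegenerate mobility.

Our aim is to prove \eqref{sepSZ} with no iteration and no approximating
problem. We read \eqref{eq1}, at each fixed time, as an elliptic equation
for $w$ with datum $u_t\in L^2(\Omega)$. For any level $y\in(0,1]$, we show
that $w\ge-c(1+\|u_t\|_{L^2})\,y^{(1-\kappa)/2}$, up to an $L^2$ error which
comes only from the set $\{u<y\}$. We then choose $y=y(t)$ to be an explicit
subsolution of \eqref{eq2} for this lower bound, and test by $(y-u)_+$.
The monotonicity of $f$ absorbs the error, and Gronwall's lemma gives $u\ge y$.
No result of \cite{SZ} is used, and the range of exponents obtained is larger
than \eqref{hpSZ}.

The individual tools are classical. Comparison with an ordinary differential
equation was applied to the viscous Cahn-Hilliard equation with constant
mobility by Miranville and Zelik \cite{MZ}. Bounds for degenerate elliptic
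equations in terms of the summability of $1/b$ go back to Murthy and
Stampacchia \cite{MS} and Trudinger \cite{Tr}. We use Stampacchia's truncations
in the form of a differential inequality, as in \cite[Ch.~2]{LU}. Positivity at
a fixed time is deduced from H\"older continuity as in Bernis and Friedman
\cite{BF}. The way we obtain $w\in L^2$, and the use of $u$ as a test function
to control the additive constant in $w$, follow \cite{SZ}. Our contribution is
the estimate with an error term (Lemma~\ref{lem:level}), which makes comparison
possible before $w$ is known to be bounded.

Section~\ref{sec:main} contains the hypotheses and the statement of the
theorem. The whole proof is in Section~\ref{sec:proof}.


\section{Separation result}
\label{sec:main}

We write $H:=L^2(\Omega)$ and $V:=H^1(\Omega)$. The symbols $(\cdot,\cdot)$
and $\|\cdot\|$ refer to $H$. The mean of $v$ over $\Omega$ is $v_\Omega$,
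and $r_+:=\max\{r,0\}$. The data are required to satisfy
\begin{align}
 \label{hp1}
  & b(r)=r^s,\quad f(r)=-r^{-\kappa}\quad\text{for }r>0,
    \qquad s\ge0,\quad\kappa>1;\\
 \label{hp2}
  & \gamma\in W^{1,\infty}(\RR)\cap L^1(\RR),\qquad
    g\in L^\infty(\Omega),\qquad\delta>0;\\
 \label{hp3}
  & u_0\in V,\qquad u_0>0\ \text{a.e.},\qquad
    u_0^{1-\kappa}\in L^1(\Omega),\qquad (u_0)_\Omega=\mu.
\end{align}
With $F(r):=r^{1-\kappa}/(\kappa-1)$ and $\Gamma(r):=\int_1^r\gamma$,
the energy is
\[
  \calE(u):=\io\Big(\frac12|\nabla u|^2+F(u)+\Gamma(u)-gu\Big).
\]

\begin{definition}\label{def:weak}
 Let $T\in(0,\infty)$. We call $(u,w)$ a\/ {\rm weak solution} of
 \eqref{eq1}-\eqref{ic} if $u>0$ a.e., $u(0)=u_0$,
 \begin{align}
  \label{reg1}
   & u\in H^1(0,T;H)\cap L^2(0,T;H^2(\Omega)),\\
  \label{reg2}
   & F(u)\in L^\infty(0,T;L^1(\Omega)),\qquad f(u)\in L^2(0,T;L^1(\Omega)),\\
  \label{reg3}
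   & w\in L^1(0,T;W^{1,1}(\Omega)),\qquad b^{1/2}(u)\nabla w\in L^2(0,T;H),
 \end{align}
 and, at almost every time, for all $\phi,\psi\in C^\infty(\overline\Omega)$,
 \begin{align}
  \label{weak1}
   & (u_t,\phi)+\io b(u)\nabla w\cdot\nabla\phi=0,\\
  \label{weak2}
   & \io w\psi=\delta(u_t,\psi)+(\nabla u,\nabla\psi)
     +\io\big(f(u)+\gamma(u)-g\big)\psi.
 \end{align}
\end{definition}

This definition retains only part of the requirements of
\cite[Def.~2.3]{SZ}, so it includes all the weak solutions considered there.
At almost every time $u\in H^2(\Omega)\subset L^\infty(\Omega)$. Hence
$b(u)\nabla w\in H$, and \eqref{weak1} extends by density to all $\phi\in V$.
The choice $\phi=1$ shows that $u_\Omega(t)=\mu$ for all~$t$.

\begin{theorem}\label{thm:sep}
 Assume \eqref{hp1}-\eqref{hp3} and
 \begin{equation}\label{hpk}
   \kappa>\frac{ds}2+1,\qquad\kappa\ge d.
 \end{equation}
 For each $K\ge0$ there is $c_0\in(0,1]$, depending only on $K$, $\mu$,
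 $\Omega$, $s$, $\kappa$, $\delta$, $\gamma$ and $g$, such that every weak
 solution with $\calE(u_0)\le K$ satisfies
 \begin{equation}\label{sep}
   u(t)\ge c_0\min\{t,1\}^{\frac1{\kappa+1}}
   \quad\text{a.e.~in }\Omega,\quad\text{for all }t\in(0,T].
 \end{equation}
\end{theorem}

\begin{remark}
 Condition \eqref{hpSZ} implies \eqref{hpk}. The constant $c_0$ does not
 depend on $T$, so \eqref{sep} holds on $(0,\infty)$ for global solutions.
 Moreover, the largest admissible $c_0=c_0(K)$ is nonincreasing in $K$.
 Thus Theorem~\ref{thm:sep} contains \eqref{sepSZ}, with
 \[
   Q(K,\epsilon^{-1})=c_0(K)^{-1}\max\{1,\epsilon^{-1}\}^{\frac1{\kappa+1}}.
 \]
 The condition $\kappa\ge d$ only serves to shorten one step, and is removed
 in Remark~\ref{rem:cutoff}.
\end{remark}


\section{Proof of Theorem~\ref{thm:sep}}
\label{sec:proof}

Throughout the proof we use the notation
\[
  R(r):=r^{\frac{1-\kappa}2},\qquad
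  \theta:=\max\Big\{\frac12,\frac{s}{\kappa-1}\Big\},\qquad
  \sigma:=\frac2d-\theta.
\]
Then $R^2=(\kappa-1)F$ and $1/b\le(1+R)^{2\theta}$. The first condition in
\eqref{hpk} says precisely that $\sigma>0$. By a {\sl median}\/ of a function
$v$ we mean a number $m$ such that $\{v>m\}$ and $\{v<m\}$ both have measure
at most $|\Omega|/2$.


\subsection{A weighted Poincar\'e inequality}

\begin{lemma}\label{lem:poinc}
 Let $u:\Omega\to(0,\infty)$ be measurable, with $\|R(u)\|\le N$, and let
 $v\in W^{1,1}(\Omega)$. If $v$ vanishes outside a set $A$ with
 $|A|\le|\Omega|/2$, then
 \begin{equation}\label{poinc1}
   \|v\|^2\le c_N|A|^\sigma\,\|1+R(u)\|_{L^2(A)}\io b(u)|\nabla v|^2.
 \end{equation}
 For a general $v\in W^{1,1}(\Omega)$ with median $m$, we have
 \begin{equation}\label{poinc2}
   \|v-m\|^2\le c_N\io b(u)|\nabla v|^2.
 \end{equation}
 The constant $c_N$ depends only on $N$, $\Omega$, $s$ and $\kappa$.
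\end{lemma}

\begin{proof}
Let $1/p=1/2+1/d$. As $v$ vanishes on at least half of $\Omega$, the
Sobolev-Poincar\'e and H\"older inequalities give
\[
  \|v\|^2\le c_\Omega\|\nabla v\|_{L^p(A)}^2
   \le c_\Omega\|1/b(u)\|_{L^{d/2}(A)}\io b(u)|\nabla v|^2.
\]
By H\"older's inequality again,
\[
  \|1/b(u)\|_{L^{d/2}(A)}\le|A|^\sigma\|1/b(u)\|_{L^{1/\theta}(A)}
   \le|A|^\sigma\|1+R(u)\|_{L^2(A)}^{2\theta}.
\]
Since $2\theta\ge1$ and $\|R(u)\|\le N$, this proves \eqref{poinc1}.
Applying it to $(v-m)_+$ and $(m-v)_+$, we get \eqref{poinc2}.
\end{proof}


\subsection{Energy estimate}

From now on, $(u,w)$ is a weak solution with $\calE(u_0)\le K$. The letter $c$
stands for positive constants that depend only on the quantities listed in
Theorem~\ref{thm:sep}.

\begin{lemma}\label{lem:energy}
 At almost every time, $w\in V$, $\dn u=0$, and \eqref{eq2} holds in $H$.
 Moreover,
 \begin{equation}\label{energy}
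   \sup_{t\in[0,T]}\big(\|u(t)\|_V+\|R(u(t))\|\big)+\int_0^T\|u_t\|^2\le c.
 \end{equation}
\end{lemma}

\begin{proof}
By \eqref{reg2}, $\|R(u)\|$ is essentially bounded in time. Since
$\|w-w_\Omega\|\le\|w-m\|$ for any constant $m$, \eqref{poinc2} and
\eqref{reg3} give $w-w_\Omega\in L^2(0,T;H)$. Taking $\psi=1$ in
\eqref{weak2}, we see that $w_\Omega\in L^2(0,T)$. Now \eqref{weak2} implies
that \eqref{eq2} holds almost everywhere and that $\dn u=0$. All the other
terms of \eqref{eq2} are in $L^2(0,T;H)$, so
\begin{equation}\label{fL2}
  f(u)\in L^2(0,T;H).
\end{equation}

Fix a time at which $f(u)\in H$ and
$u\in H^2(\Omega)\subset C^{0,1/2}(\overline\Omega)$. If $u$ vanished at some
$x_0\in\overline\Omega$, then $f(u)^2$ would dominate a positive multiple of
$|x-x_0|^{-\kappa}$, which is not integrable on $\Omega$ because $\kappa\ge d$.
Hence $u$ has a positive minimum at almost every time, and \eqref{reg3} gives
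$w\in V$.

We may therefore take $\phi=w$ in \eqref{weak1}, which shows that
$(w,u_t)\le0$. Multiplying \eqref{eq2} by $u_t$ and integrating, we obtain
\begin{equation}\label{enineq}
  \calE(u(t))+\delta\int_0^t\|u_t\|^2\le\calE(u_0)
  \quad\text{for all }t\in[0,T].
\end{equation}
Here the chain rule for $\|\nabla u\|^2$ is the standard one for functions
satisfying \eqref{reg1} and $\dn u=0$. For the singular term, we let
$\eta\searrow0$ in
\[
  \io F(u(t)+\eta)-\io F(u_0+\eta)=\int_0^t\big(f(u+\eta),u_t\big),
\]
using monotone convergence on the left, and \eqref{fL2} and dominated
convergence on the right. Finally, $\Gamma$ is bounded and
$|(g,u)|\le\mu|\Omega|\,\|g\|_{L^\infty(\Omega)}$. Thus \eqref{enineq},
$u_\Omega=\mu$ and Poincar\'e's inequality yield \eqref{energy}.
\end{proof}


\subsection{Lower bound for the chemical potential}

Let us set
\[
  h:=w+g-\gamma(u),\qquad D(t):=1+\|u_t(t)\|,
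\]
so that $D\in L^2(0,T)$ and \eqref{eq2} reads
\begin{equation}\label{eqh}
  \delta u_t-\Delta u+f(u)=h.
\end{equation}

\begin{lemma}\label{lem:level}
 There is $\Lambda\ge1$, depending on the same quantities as $c$, such that
 at almost every time
 \begin{equation}\label{level}
   \big\|(-h-\Lambda DM)_+\big\|\le\Lambda D\,\big\|(R(u)-M)_+\big\|
   \quad\text{for all }M\ge1.
 \end{equation}
\end{lemma}

\begin{proof}
We fix a time at which \eqref{weak1} and the first assertion of
Lemma~\ref{lem:energy} hold. By \eqref{energy}, Lemma~\ref{lem:poinc} applies
with $c_N\le c$. Let $m$ be a median of $w$, and let
$\rho:=\|(R(u)-M)_+\|$.

\smallskip
\noindent{\bf Estimate of the median.}~~%
By \eqref{poinc2} and \eqref{weak1} with $\phi=w-m$, we have
$\|w-m\|^2\le-c(u_t,w-m)$, whence $\|w-m\|\le cD$. Testing \eqref{eq2} by $u$
and using \eqref{energy}, we find
\begin{equation}\label{median}
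\begin{split}
  m\mu|\Omega|
   &=(m-w,u)+\delta(u_t,u)+\|\nabla u\|^2-\|R(u)\|^2+(\gamma(u)-g,u)\\
   &\ge-cD.
\end{split}
\end{equation}

\noindent{\bf Estimate below the median.}~~%
For $k\ge0$, let
\[
  v_k:=(m-k-w)_+,\qquad a(k):=|\{v_k>0\}|\le|\Omega|/2.
\]
The choice $\phi=v_k$ in \eqref{weak1} gives
$\io b(u)|\nabla v_k|^2=(u_t,v_k)\le D\|v_k\|$. We insert this in
\eqref{poinc1} and use $1+R(u)\le2M+(R(u)-M)_+$, to obtain
\begin{equation}\label{vk}
  \|v_k\|\le cD\,a(k)^\sigma\big(Ma(k)^{1/2}+\rho\big).
\end{equation}
Consider the first level at which the second summand prevails:
\[
  k_*:=\inf\big\{k\ge0:\ Ma(k)^{1/2}\le\rho\big\}\in[0,\infty].
\]
We claim that $k_*\le cDM$. We may assume $k_*>0$. Put
$G(k):=\io v_k=\int_k^\infty a$, so that $G'=-a$ almost everywhere.
For $0\le k<k_*$ we have $a(k)>0$ and, by \eqref{vk},
\[
  0<G(k)\le a(k)^{1/2}\|v_k\|\le L\,a(k)^{1+\sigma},
  \qquad\text{where }L:=2cDM.
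\]
Consequently, almost everywhere in $(0,k_*)$,
\[
  \frac{\dd}{\dd k}\Big(\frac GL\Big)^{\frac\sigma{1+\sigma}}
   =-\frac{\sigma}{(1+\sigma)L}\,a\,\Big(\frac GL\Big)^{-\frac1{1+\sigma}}
   \le-\frac{\sigma}{(1+\sigma)L}.
\]
The function being differentiated is positive on $[0,k_*)$ and is at most
$|\Omega|^\sigma$ at $k=0$. Hence $k_*\le(1+1/\sigma)|\Omega|^\sigma L$,
as claimed.

Since $a$ is right continuous, $Ma(k_*)^{1/2}\le\rho$, and \eqref{vk} gives
$\|v_{k_*}\|\le cD\rho$. By the claim, \eqref{median}, and $|h-w|\le c$,
we have $(-h-\Lambda DM)_+\le v_{k_*}$ for a large enough constant $\Lambda$.
This proves \eqref{level}.
\end{proof}


\subsection{Comparison with a barrier}

{\bf The barrier.}~~%
With $\lambda:=(\kappa+1)/(2\delta)$, we define $y\ge0$ on $[0,T]$ by
\begin{equation}\label{defy}
  y(t)^{\kappa+1}:=\lambda\int_0^t
   \exp\Big(-\lambda\Lambda^2\int_\tau^tD^2\Big)\,\dd\tau.
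\end{equation}
This function is locally absolutely continuous on $(0,T]$ and tends to $0$ as
$t\searrow0$. We have $\Lambda D\ge1$ and, by \eqref{energy},
$\int_\tau^tD^2\le c$ whenever $t-\tau\le1$. Therefore
\begin{equation}\label{ybounds}
  c_0\min\{t,1\}^{\frac1{\kappa+1}}\le y(t)\le1,
\end{equation}
with $c_0$ as in the statement of the theorem. It remains to show that
$u\ge y$.

Differentiation of \eqref{defy} gives
$2\delta y'=y^{-\kappa}-\Lambda^2D^2y$. By the inequality between arithmetic
and geometric means,
\begin{equation}\label{subsol}
  \delta y'+f(y)=-\frac12\big(y^{-\kappa}+\Lambda^2D^2y\big)
   \le-\Lambda DR(y).
\end{equation}

\smallskip
\noindent{\bf Conclusion.}~~%
Let $e:=(y-u)_+$ and $\rho:=\|(R(u)-R(y))_+\|$. We subtract \eqref{eqh} from
\eqref{subsol}, test by $e$, and apply Lemma~\ref{lem:level} with
$M=R(y(t))\ge1$. At almost every time,
\begin{equation}\label{compare}
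\begin{split}
  \frac\delta2\frac{\dd}{\dd t}\|e\|^2+\|\nabla e\|^2+\big(f(y)-f(u),e\big)
   &\le\big(-h-\Lambda DR(y),e\big)\\
   &\le\Lambda D\rho\|e\|
    \le\frac{\rho^2}\kappa+\frac{\kappa\Lambda^2}4D^2\|e\|^2.
\end{split}
\end{equation}
Now $R$ is decreasing and $(R')^2\le\kappa f'$. On the set $\{u<y\}$, the
Cauchy-Schwarz inequality thus gives
\[
  \big(R(u)-R(y)\big)^2\le(y-u)\int_u^yR'(r)^2\,\dd r
   \le\kappa\big(f(y)-f(u)\big)(y-u).
\]
Hence $\rho^2/\kappa\le(f(y)-f(u),e)$, and \eqref{compare} reduces to
$\frac{\dd}{\dd t}\|e\|^2\le cD^2\|e\|^2$. By Gronwall's lemma and
$0\le e\le y$,
\[
  \|e(t)\|^2\le|\Omega|\,y(\tau)^2\exp\Big(c\int_0^TD^2\Big)
  \qquad\text{for }0<\tau<t\le T.
\]
Letting $\tau\searrow0$, we get $e(t)=0$, that is, $u(t)\ge y(t)$. In view of
\eqref{ybounds}, this proves Theorem~\ref{thm:sep}.\qed

\begin{remark}\label{rem:cutoff}
 The theorem remains true without the condition $\kappa\ge d$. That condition
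 was used only to get $w\in V$, and this in turn only to justify the identity
 \begin{equation}\label{testS}
   (u_t,S(w))+\io b(u)S'(w)|\nabla w|^2=0
 \end{equation}
 for $S(r)=r$, $r-m$ and $(m-k-r)_+$. Here is a proof of \eqref{testS} that
 does not need it. At almost every time $1/u\in H$, by \eqref{fL2}. Letting
 $\eta\searrow0$ in
 \[
   \io\frac{|\nabla u|^2}{(u+\eta)^2}=\io\frac{\Delta u}{u+\eta}
    \le\|\Delta u\|\,\|1/u\|,
 \]
 we see that $|\nabla u|/u\in H$. The functions $\chi_n:=\min\{1,(nu-1)_+\}$
 tend to $1$ almost everywhere. Their gradients vanish outside $\{u<2/n\}$ and
 are bounded by $2|\nabla u|/u$, so they tend to $0$ in $H$. Let $S_j$ be the
 truncation of $S$ at the heights $\pm j$. Since $b(u)\ge n^{-s}$ where
 $\chi_n\ne0$, the function $\phi=\chi_nS_j(w)$ lies in $V$ and can be used in
 \eqref{weak1}. Recalling that $b(u)\nabla w$, $b^{1/2}(u)\nabla w$ and $w$
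 belong to $H$, we let $n\to\infty$ and then $j\to\infty$, and obtain
 \eqref{testS}.
\end{remark}


\end{document}
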